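\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Excluded states of entangled clusters: classification and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A state of identical fermions is excluded when its antisymmetrization vanishes. For entangled states, Sancho gave sufficient symmetry conditions and asked for an exhaustive classification. We give one for $N$-fermion states assembled from entangled clusters. The clusters can always be written in terms of composite constituents in such a way that every exclusion follows from the ideal Fermi and Bose rules for those constituents. For bounded cluster size the number of constituents is polynomial in $N$, whatever the number of orbitals. Pauli's criterion, linear dependence, becomes exact again when the entanglement is strong. For clusters with an even number of fermions we find a sharp threshold for exclusion. Finally, the classification is stable: the distance to an exactly excluded configuration is bounded by a power of the norm of the antisymmetrized state, with constants independent of the dimension.
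\end{abstract}

\section{Introduction}

Pauli's principle \cite{Pau} settles the problem of exclusion for product states. The antisymmetrization of a product of orbitals vanishes if and only if the orbitals are linearly dependent. Entangled particles have no orbitals of their own, so this criterion is not available for them. Sancho \cite{Sa1} proposed to call a state excluded whenever its normalized antisymmetrization takes the form $0/0$. He observed that symmetry under the exchange of two particles is sufficient, and later found excluded superpositions of two-fermion products \cite{Sa2}. The classification of all exclusion conditions was left open in \cite{Sa1}.

We study this question for systems assembled from clusters, each of which may be arbitrarily entangled. Superpositions of such preparations are allowed. Our main result, Theorem 1, says that exclusion between clusters has only one mechanism. There is a set of constituents, in general entangled multi-fermion states, from which all the clusters are built. A preparation is excluded exactly when it vanishes by the rules that odd constituents anticommute and even ones commute. The number of constituents has an explicit bound in which the dimension of the one-particle space does not appear.

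A second question is how much entanglement protects a cluster from exclusion. We show that sufficiently entangled clusters obey Pauli's criterion exactly: they exclude one another only if those with odd particle number are linearly dependent. For an even cluster we find the optimal threshold. If $q+1$ copies of it can coexist, then no state of $q$ fermions excludes it (Theorem 2).

The last question concerns approximations. The form $0/0$ is an exact condition, whereas in practice one meets small norms. With many orbitals a small norm could conceivably arise far from every excluded configuration. Theorem 3 rules this out, with a power law that is uniform in the dimension.

\section{Clusters and constituents in entangled systems}

In this section we fix the notation, separate the elementary part of the problem from the rest, and review earlier work.

The one-particle space $H$ includes spin and may have infinite dimension. Let ${\cal A}$ be the orthogonal projection onto antisymmetric states and let $\Lambda^k={\cal A}H^{\otimes k}$, with $\Lambda^0=\mathbb C$. We call $k$ the degree of a state in $\Lambda^k$, and we call the state even or odd according to $k$. States need not be normalized. For $x\in\Lambda^k$ and $y\in\Lambda^l$ we write the exterior product as
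\begin{equation}
xy=\binom{k+l}{k}^{1/2}{\cal A}(x\otimes y)=(-1)^{kl}yx .
\label{eq:prod}
\end{equation}
It is associative, and it is bounded by a constant that depends only on the degrees. We denote by $\iota_h$ the adjoint of the map $x\mapsto hx$. For an orbital $f$, $\iota_f$ is the annihilation operator, and
\begin{equation}
\iota_f(xy)=(\iota_fx)y+(-1)^kx(\iota_fy).
\label{eq:leib}
\end{equation}

Consider first a single state $\chi\in H^{\otimes N}$ with no further structure. Here the answer is standard linear algebra: ${\cal A}\chi=0$ if and only if $\chi=\sum_{i<N}\chi_i$, where $\chi_i$ is symmetric under the exchange $\tau_i$ of particles $i$ and $i+1$. Indeed, $\sum_i(1+\tau_i)$ is a positive operator with finite spectrum and kernel $\Lambda^N$, so its range is the kernel of ${\cal A}$. The pair symmetry of \cite{Sa1} corresponds, after relabelling, to a sum with one term.

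Now let $\chi=\chi_1\otimes\cdots\otimes\chi_m$ be a product of clusters and put $\Psi_i={\cal A}\chi_i$. Then ${\cal A}\chi$ is a non-zero multiple of $\Psi_1\cdots\Psi_m$. A finite superposition of such preparations gives a polynomial $P(\Psi_1,\dots,\Psi_M)$ in the cluster states, in which every term has $N$ particles. The vanishing of a single $\Psi_i$ was described above. What remains is the non-linear problem
\begin{equation}
P(\Psi_1,\dots,\Psi_M)=0 .
\label{eq:problem}
\end{equation}

Pair symmetry tells us little about it. Suppose a normalized product of clusters is symmetric in two particles from different clusters. Their reduced states satisfy ${\rm Tr}\,\rho\rho'=1$, so both particles are in the same pure state, and we are back in Pauli's original situation. There are other exclusions, however. For arbitrary three-fermion states $\alpha_j,\beta_j$ one has
\begin{equation}
(\alpha_1\beta_1+\alpha_2\beta_2)(\alpha_1\beta_1-\alpha_2\beta_2)=0 .
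\label{eq:ex}
\end{equation}
Let each of the four states be a uniform superposition of $r$ Slater determinants, with all orbitals distinct. Then every orbital has occupation $1/(2r)$ in each normalized cluster, and no pair of particles is symmetric. The cause of (\ref{eq:ex}) is that the triples behave as fermions, $\alpha_j^2=0$.

To make this mechanism precise, take symbols $X_1,\dots,X_K$ with positive degrees. Odd symbols anticommute with one another and square to zero. Even symbols commute with everything. No other rule is imposed. We call the resulting expressions {\it formal polynomials}. By (\ref{eq:prod}), a formal identity remains true when arbitrary states of the right degrees are substituted for the symbols. A list of states $g=(g_1,\dots,g_K)$ is {\it $N$-free} if no non-zero homogeneous formal polynomial of degree at most $N$ vanishes at $g$.

That composite systems have approximately Fermi or Bose statistics goes back to Ehrenfest and Oppenheimer \cite{EO}. For identical fermion pairs, the quality of the approximation is controlled by entanglement \cite{Law,COW,TBM}. Lasmar et al.\ \cite{Las} showed that the bosonic behavior of larger composites requires multipartite entanglement. These works give conditions for nearly ideal statistics, but they do not classify the solutions of (\ref{eq:problem}). The generalized Pauli constraints \cite{AK,Reu} address a different question, namely which occupation numbers an already antisymmetric state can have.

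Our methods come from commutative algebra. Ananyan and Hochster \cite{AH} proved that boundedly many polynomials of bounded degree lie in a subalgebra with boundedly many independent generators. Erman, Sam and Snowden \cite{ESS} reproved this using derivations and ultraproducts. A weak regularity lemma with much better bounds is given in \cite{MW}. The idea of differentiating a relation of minimal degree is taken from \cite{ESS} and from Draisma \cite{Dra}. Theorem 1 is an explicit counterpart of these results for anticommuting variables. We know of no earlier version of it, of Theorem 2 beyond pairs, or of Theorem 3.

\section{Pauli's principle for composite constituents}

We now show that the mechanism behind (\ref{eq:ex}) accounts for every solution of (\ref{eq:problem}).

\medskip\noindent{\bf Theorem 1.} {\it Let $\Psi_1,\dots,\Psi_M$ have degrees between $1$ and $p$, and let $N\ge1$. There are an $N$-free list $g=(g_1,\dots,g_K)$ and homogeneous formal polynomials $F_i$ such that
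\begin{equation}
\Psi_i=F_i(g),\qquad K\le(2MN)^{2^{p-1}} .
\label{eq:bound}
\end{equation}
Each $g_j$ is obtained from one of the $\Psi_i$ by applying annihilation operators, possibly none. Consequently, for every homogeneous $P$ of degree at most $N$, the state $P(\Psi_1,\dots,\Psi_M)$ vanishes if and only if $P(F_1,\dots,F_M)=0$ is a formal identity.}

\medskip
We call the $g_j$ the constituents. The content of the theorem lies in the bound. In finite dimension one could use all the orbitals as constituents, but their number is not controlled by $M$, $N$ and $p$.

We prove the theorem in a more general setting, which is needed in Sect.~5. Let $\mathbb A=\bigoplus_{k\ge0}\mathbb A_k$ be an algebra obeying the sign rule in (\ref{eq:prod}), where $\mathbb A_0=\mathbb F$ is a field of characteristic zero. Formal polynomials now have coefficients in $\mathbb F$. A {\it derivation of order} $r\ge1$ is an $\mathbb F$-linear map $D$ that lowers degrees by $r$ and satisfies
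\[
D(xy)=(Dx)y+(-1)^{rk}x(Dy),\qquad x\in\mathbb A_k .
\]
We assume only the following property.

\medskip\noindent{\bf (D)} {\it For every non-zero homogeneous $x$ of positive degree there is a derivation $D$ with $Dx\ne0$.}

\medskip\noindent
For fermion states, (D) holds with the annihilation operators, by (\ref{eq:leib}). Given derivations $D_1,\dots,D_t$ and a set $S\subset\{1,\dots,t\}$, let $D_S$ be the product of those with index in $S$, ordered as in $D_t\cdots D_1$. For empty $S$ it is the identity.

\medskip\noindent{\bf Lemma.} {\it Suppose that $g$ is not $N$-free. Then there are a degree $d$, derivations $D_1,\dots,D_t$ with $t<N$, and scalars $c_i$, not all zero, such that
\begin{equation}
\sum_{\deg g_i=d}c_ig_i
\label{eq:comb}
\end{equation}
is a polynomial in the elements $D_Sg_i$ with $\deg g_i\le d$ and $0<\deg D_Sg_i<d$.}

\medskip\noindent{\it Proof.} Choose a non-zero homogeneous formal polynomial $R$ with $R(g)=0$ and with the smallest possible degree $n\le N$. Let $X_j$ be a symbol of largest degree among those occurring in $R$, and call this degree $d$.

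Let $R_i$ be the right derivative of $R$ with respect to $X_i$. It is obtained by moving each occurrence of $X_i$ in turn to the right end of its monomial, with the corresponding sign, and deleting it. In characteristic zero $R_j\ne0$. Since $R_j$ has degree $n-d<n$, minimality gives $R_j(g)\ne0$. Repeated use of (D) gives $D=D_t\cdots D_1$, of total order $n-d$, such that $D(R_j(g))$ is a non-zero scalar. In particular $t\le n-d<N$.

Apply $D$ to $R(g)=0$. By the Leibniz rule, a monomial $g_{i_1}\cdots g_{i_l}$ gives a sum of terms
\[
\pm(D_{S_1}g_{i_1})\cdots(D_{S_l}g_{i_l}),
\]
one for each way of distributing the derivations among the factors. The sign is the one produced by moving odd objects past each other. Each term has degree $d$, and each factor has degree at most $d$.

Suppose a factor has degree exactly $d$. Then it is an undifferentiated $g_i$ of degree $d$, and all the other factors are scalars. The terms of this kind add up to (\ref{eq:comb}) with $c_i=D(R_i(g))$, and $c_j\ne0$. In every other non-zero term, each factor is a scalar or has degree strictly between $0$ and $d$. Since all the terms add up to zero, the claim follows. $\square$

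\medskip\noindent{\it Proof of Theorem 1.} Start with the list $(\Psi_1,\dots,\Psi_M)$. As long as the list is not $N$-free, apply the Lemma. Add the elements $D_Sg_i$ of the Lemma with $S\ne\emptyset$, and remove one entry $g_j$ with $c_j\ne0$. The removed entry is a polynomial in the new list. Hence the $\Psi_i$ remain polynomials in the list at every stage. Each step removes one entry of some degree $d$ and adds only entries of smaller degree.

Consider any finite number of steps. Let $M_d$ count the initial entries of degree $d$, and let $K_d$ count all entries of degree $d$ that have appeared, including the initial ones. Put
\[
W_j=\sum_{d<j}M_d+\sum_{d\ge j}K_dN^{d-j},\qquad 1\le j\le p .
\]
No entry of degree $p$ is ever added, so $W_p=M$.

Entries of degree $j$ are created only in steps that remove an entry of larger degree. There are at most $W_{j+1}$ such steps. In one step, an entry of degree $d>j$ produces at most $N^{d-j}$ entries of degree $j$, because the set $S$ is non-empty and has at most $d-j$ elements. One step therefore creates at most $NW_{j+1}$ entries of degree $j$, and $K_j\le M_j+NW_{j+1}^2$. It follows that
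\[
W_j\le NW_{j+1}^2+NW_{j+1}\le2NW_{j+1}^2 .
\]
Thus $2NW_j\le(2NW_{j+1})^2$, and $2NW_1\le(2MN)^{2^{p-1}}$.

The number $W_1$ bounds the number of entries that have appeared, and hence also the number of steps. So the process stops, with an $N$-free list satisfying (\ref{eq:bound}). Finally, $P(\Psi)$ is the value at $g$ of the formal polynomial $P(F)$, which has degree at most $N$. It vanishes exactly when $P(F)=0$. $\square$

\medskip
The theorem gives a normal form for excluded configurations. Fix $P$ and the degrees of the clusters. The formal identities $P(F)=0$ in the allowed number of symbols are the solutions of finitely many polynomial systems, none of which involves $H$. Substituting arbitrary states into these identities produces all the solutions of (\ref{eq:problem}), in every dimension, and nothing else. For instance, the excluded superpositions of \cite{Sa2} are identities in two odd symbols of degree one. Equation (\ref{eq:ex}) is an identity in four odd symbols of degree three.

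\section{Exclusion thresholds with strong entanglement}

We next determine when entanglement prevents exclusion. The {\it strength} of a state, in the terminology that derives from \cite{AH}, is the least number of terms in a decomposition
\begin{equation}
\Psi=\alpha_1\beta_1+\cdots+\alpha_r\beta_r
\label{eq:strength}
\end{equation}
with all factors of positive degree. It is infinite if there is no such decomposition, as for a single orbital. For a pair it is the Slater rank. For a larger cluster, high strength means strong entanglement across all the ways of splitting it.

\medskip\noindent{\bf Corollary.} {\it Let $\Psi_1,\dots,\Psi_m$ be non-zero clusters with at most $p$ particles each and $N$ particles in total. Suppose that every non-zero linear combination of clusters of equal degree has strength greater than $mN^{p-1}$. Then $\Psi_1\cdots\Psi_m=0$ if and only if the odd clusters are linearly dependent.}

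\medskip\noindent{\it Proof.} In each degree choose a basis for the span of the clusters, and let $g$ be the union of these bases. Suppose $g$ is not $N$-free, and apply the Lemma with annihilation operators. The combination (\ref{eq:comb}) is non-zero. Each $g_i$ contributes at most $\sum_{s<p}\binom ts\le N^{p-1}$ elements $D_Sg_i$ of positive degree. Every monomial in the resulting expression has at least two factors of positive degree. Grouping the monomials by their first factor gives a decomposition (\ref{eq:strength}) with at most $mN^{p-1}$ terms, a contradiction.

Hence $g$ is $N$-free, and the $\Psi_i$ are linear forms in it. A product of non-zero linear forms in the even symbols is not a zero divisor among formal polynomials. A product of linear forms in the odd symbols vanishes exactly when the forms are dependent. $\square$

\medskip
For $p=1$ this is Pauli's criterion. The same criterion thus holds at the two opposite ends, for single particles and for strongly entangled clusters.

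For an even cluster $\Psi\ne0$ of degree $p\ge2$ we can allow an arbitrary environment. We compare three numbers, each possibly infinite:
\begin{itemize}
\item $\nu$, the largest $k$ with $\Psi^k\ne0$, which counts the copies of the cluster that can coexist;
\item $b$, the least degree of a non-zero state $\Phi$ with $\Psi\Phi=0$;
\item $\sigma$, the least number of terms in (\ref{eq:strength}) when all the factors are required to be odd.
\end{itemize}

\noindent{\bf Theorem 2.} {\it For every such cluster,
\begin{equation}
\nu\le b\le\frac p2\,\sigma,\qquad \sigma\le\big(2p(\nu+1)\big)^{2^{p-1}} .
\label{eq:three}
\end{equation}
For every even $p$ and every $q\ge1$ there is a cluster with $\nu=b=q$.}

\medskip
In particular the three numbers are finite or infinite together. An even cluster can be excluded by some other state if and only if it is a finite superposition of pairs of composite fermions.

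\medskip\noindent{\it Proof.} Suppose that $\Psi^j\Phi=0$, with $j\ge1$ and $\Phi\ne0$ of positive degree. Choose an orbital $f$ with $\iota_f\Phi\ne0$. Since $\Psi$ is even, (\ref{eq:leib}) gives
\[
j(\iota_f\Psi)\Psi^{j-1}\Phi+\Psi^j\iota_f\Phi=0 .
\]
Multiplication by $\Psi$ removes the first term and leaves $\Psi^{j+1}\iota_f\Phi=0$. Start from $j=1$ and a state $\Phi$ of degree $b$. After $b$ repetitions $\Phi$ has become a non-zero scalar, so $\Psi^{b+1}=0$. This proves $\nu\le b$.

Next take a decomposition (\ref{eq:strength}) with $\sigma$ terms and odd factors. We may assume that $\alpha_j$ has degree at most $p/2$. Let $\Phi$ be the product of a maximal subfamily of the $\alpha_j$ whose product is non-zero. Then $\alpha_j\Phi=0$ for every $j$, either by maximality or because $\alpha_j^2=0$. Hence $\Psi\Phi=0$ and $b\le p\sigma/2$.

For the last inequality let $\nu$ be finite, and apply Theorem 1 with $M=1$ and $N=p(\nu+1)$. We get $\Psi=F(g)$ with $F^{\nu+1}=0$ formally. Setting the odd symbols to zero turns $F$ into a nilpotent element of an ordinary polynomial ring, which must be zero. Thus $F=\sum_jX_jG_j$, with the sum over the odd symbols. Each $G_j$ is odd because $p$ is even. Therefore $\sigma\le K$.

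Finally, arrange $pq$ orthonormal orbitals $e_{ij}$ in $p$ rows and $q$ columns, and put
\begin{equation}
\Psi=q^{-1/2}\sum_{j=1}^qe_{1j}e_{2j}\cdots e_{pj},\qquad \Phi=e_{11}e_{12}\cdots e_{1q}.
\label{eq:grid}
\end{equation}
Every column meets the first row, so $\Psi\Phi=0$. For even $p$ the columns commute, and $\Psi^q$ is a non-zero multiple of the product of all of them. Hence $q\le\nu\le b\le q$. $\square$

\medskip
For pairs, $\nu$ is the Slater rank, and $\nu\le b$ is the classical Lefschetz property of a symplectic form. The elementary inequality $\nu\le\sigma$ has a counterpart for hyperdeterminants of tensors, due to Amanov and Yeliussizov \cite{AY}. The last inequality in (\ref{eq:three}) goes in the opposite direction. Example (\ref{eq:grid}) also shows that the number of constituents in Theorem 1 must grow at least linearly with $N$, since there $K\ge\sigma\ge q$ for $N=p(q+1)$.

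There is also a sufficient condition in terms of reduced density matrices. To derive it, fix an ordered orthonormal basis of $H$. Let $e_S$ be the Slater determinant on a set $S$ of basis orbitals, and put $\iota_S=\iota_{e_S}$. For $x\in\Lambda^k$ and $h\in\Lambda^r$, repeated use of (\ref{eq:leib}) gives
\begin{equation}
\iota_h(xy)=\sum_{j=0}^r(-1)^{(r-j)(k-j)}\sum_{\substack{|S|=j\\|T|=r-j}}\langle h|e_Se_T\rangle\,(\iota_Sx)(\iota_Ty).
\label{eq:wick}
\end{equation}
We shall also use
\begin{equation}
\sum_{|S|=j}\|\iota_Sx\|^2=\binom kj\|x\|^2 .
\label{eq:count}
\end{equation}
For a normalized $\Psi\in\Lambda^p$, the $t$-particle density matrix is $\gamma_t=\sum_{|S|=p-t}|\iota_S\Psi\rangle\langle\iota_S\Psi|$. In terms of operator norms, put
\[
\delta=\sum_{t<p,\ t\ {\rm odd}}\binom qt\|\gamma_t\| .
\]

\noindent{\bf Proposition.} {\it Let $\Phi\in\Lambda^q$ and $\delta<1$. If $p$ is even, then $\|\Psi\Phi\|^2\ge(1-\delta)\|\Phi\|^2$. If $p$ is odd, then $\Psi\Phi=0$ exactly when $\Phi=\Psi\Phi'$ for some $\Phi'$. In that case of odd $p$, $\|\Psi\Phi\|^2$ is at least $1-\delta$ times the squared distance from $\Phi$ to the multiples of $\Psi$.}

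\medskip\noindent{\it Proof.} With $h=x=\Psi$, Eq.~(\ref{eq:wick}) reads
\[
\iota_\Psi(\Psi y)=\sum_{t=0}^p(-1)^t\Gamma_ty,\qquad
\Gamma_ty=\sum_{|T|=|T'|=t}\langle e_T|\gamma_te_{T'}\rangle\,e_T\,\iota_{T'}y .
\]
Here $\Gamma_0=1$ and $\Gamma_py=\Psi\iota_\Psi y$. By (\ref{eq:count}), $0\le\Gamma_t\le\binom qt\|\gamma_t\|$ in degrees up to $q$. This proves the even case.

For odd $p$ we find that $\Delta y=\iota_\Psi(\Psi y)+\Psi\iota_\Psi y$ satisfies $\Delta\ge1-\delta$ in degrees up to $q$. Since $\Psi^2=0$, the operator $\Delta$ commutes with multiplication by $\Psi$. So $\Psi\Phi=0$ implies $\Phi=\Psi\Delta^{-1}\iota_\Psi\Phi$. In general, the component $\Phi_\perp$ of $\Phi$ orthogonal to the multiples of $\Psi$ satisfies $\iota_\Psi\Phi_\perp=0$. Hence $\|\Psi\Phi\|^2=\langle\Phi_\perp|\Delta\Phi_\perp\rangle\ge(1-\delta)\|\Phi_\perp\|^2$. $\square$

\medskip
For $p=2$ this is the type of estimate used in \cite{Law,COW}. For $p=3$, $\Delta$ is the operator of Erdahl's $T_1$ condition \cite{Erd}. In both cases the condition $\delta<1$ cannot be relaxed. Example (\ref{eq:grid}) has $\delta=1$, and its $\Phi$ is not a multiple of $\Psi$.

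\section{Nearly excluded states}

The Proposition controls small norms when the entanglement is strong. We now do this with no assumption on the clusters. Fix degrees $p_1,\dots,p_M\ge1$ and a homogeneous formal polynomial $P$ of degree $N\ge1$ in symbols of these degrees. For $\Psi=(\Psi_1,\dots,\Psi_M)$ define the distance to exact exclusion,
\[
{\rm dist}(\Psi)=\inf\Big\{\max_i\|\Psi_i-\Psi_i'\|\ :\ \Psi_i'\in\Lambda^{p_i},\ P(\Psi')=0\Big\}.
\]

\noindent{\bf Theorem 3.} {\it There are constants $C,\theta>0$, depending only on $P$ and the degrees, such that
\begin{equation}
{\rm dist}(\Psi)\le C\,\|P(\Psi)\|^\theta
\label{eq:loj}
\end{equation}
for every one-particle space $H$ and all clusters of norm at most one. For a product $P=\Psi_1\cdots\Psi_M$ the constants can be chosen to depend only on $N$.}

\medskip
The \L ojasiewicz inequality \cite{Loj} states the following. If $Q$ is a polynomial map on a finite-dimensional space, with non-empty zero set $Z$, then there are $C_0,\theta_0>0$ such that the distance from $w$ to $Z$ is at most $C_0|Q(w)|^{\theta_0}$ on the unit ball. This gives (\ref{eq:loj}) in each fixed finite dimension, but with constants that could deteriorate as the dimension grows. We obtain uniformity by applying Theorem 1 to a hypothetical sequence of counterexamples.

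The scalars below are Robinson's asymptotic numbers \cite{LR}. The quantity $\kappa$ in the second step is analogous to the regularity parameter used by De and Servedio for Gaussian polynomials \cite{DS}.

\medskip\noindent{\it Proof. Step 1: an algebra of sequences.} Suppose the theorem is false. Then for each $n$ there are a space $H_n$ and clusters $\Psi^{(n)}$ with
\[
{\rm dist}(\Psi^{(n)})>n\,\|P(\Psi^{(n)})\|^{1/n}.
\]
The distance is at most one, because $P(0)=0$. Put $\rho_n={\rm dist}(\Psi^{(n)})/n$. Then
\begin{equation}
0<\rho_n\le1/n,\qquad \|P(\Psi^{(n)})\|<\rho_n^{\,n},\qquad {\rm dist}(\Psi^{(n)})\ge\rho_n .
\label{eq:bad}
\end{equation}

Fix a non-principal ultrafilter on the positive integers. ``Almost all $n$'' will mean all $n$ in a set belonging to it. A sequence $x_n$ is {\it moderate} if, for some $a$, $\|x_n\|\le\rho_n^{-a}$ for almost all $n$. It is {\it negligible} if, for each $a$, $\|x_n\|\le\rho_n^{a}$ for almost all $n$.

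Let $\mathbb A_k$ be the space of moderate sequences $x_n\in\Lambda^k(H_n)$ modulo the negligible ones. The product (\ref{eq:prod}) is bounded uniformly in $n$, so $\mathbb A=\bigoplus\mathbb A_k$ is an algebra obeying the sign rule. A non-negligible sequence satisfies $\|x_n\|>\rho_n^a$ for some $a$ and almost all $n$. Hence $\mathbb F=\mathbb A_0$ is a field, and it contains $\mathbb C$. By (\ref{eq:bad}), the clusters define elements $\Psi_i\in\mathbb A$ with $P(\Psi)=0$.

\medskip\noindent{\it Step 2: derivations.} For $h\in\Lambda^r$ let $\kappa(h)$ be the supremum of $|\langle h|\alpha\beta\rangle|$ over unit vectors $\alpha,\beta$ whose degrees are positive and add up to $r$. Put $\kappa(h)=0$ if there are no such vectors, as for $r=1$.

In (\ref{eq:wick}), the terms $j=r$ and $j=0$ are $(\iota_hx)y$ and $(-1)^{rk}x(\iota_hy)$. For $0<j<r$, the matrix $B_{ST}=\langle h|e_Se_T\rangle$ has operator norm at most $\kappa(h)$. Let $U$ and $V$ be the matrices whose rows are the coordinates of $\iota_Sx$ and $\iota_Ty$. The tensor $\sum B_{ST}\,\iota_Sx\otimes\iota_Ty$ has coordinate matrix $U^{\sf T}BV$, so its norm is at most $\kappa(h)\|U\|_{HS}\|V\|_{HS}$. With (\ref{eq:count}) and (\ref{eq:prod}) this gives
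\[
\big\|\iota_h(xy)-(\iota_hx)y-(-1)^{rk}x(\iota_hy)\big\|\le C'\kappa(h)\|x\|\,\|y\|,
\]
where $C'$ depends only on the degrees. Therefore a sequence of unit vectors $h_n\in\Lambda^r(H_n)$ with negligible $\kappa(h_n)$ defines a derivation of $\mathbb A$ of order $r$.

\medskip\noindent{\it Step 3: property {\rm(D)}.} Let $x\in\mathbb A_k$ be non-zero, with $k\ge1$. We suppress the index $n$. Consider sequences of unit vectors $u_1,\dots,u_t$, with fixed positive degrees adding up to $k$, such that $\langle u_1\cdots u_t|x\rangle$ is not negligible. They exist for $t=1$, and necessarily $t\le k$. Choose them with $t$ maximal.

Put $v=u_1\cdots u_{t-1}$ and $y=\iota_vx$. Since $\langle u_t|y\rangle=\langle vu_t|x\rangle$, the norm $\|y\|$ is not negligible. Let $h=y/\|y\|$. For all $\alpha,\beta$ of suitable degrees,
\[
\langle v\alpha\beta|x\rangle=\|y\|\,\langle\alpha\beta|h\rangle .
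\]
Suppose $\kappa(h)$ were not negligible. Choose unit vectors with $|\langle\alpha\beta|h\rangle|\ge\kappa(h)/2$. Their degrees take finitely many values, so they are constant for almost all $n$. We would obtain a non-negligible overlap of $x$ with a product of $t+1$ factors, contrary to maximality.

Thus $\iota_h$ is a derivation of $\mathbb A$. Moreover $|\langle v|\iota_hx\rangle|=|\langle vh|x\rangle|=\|y\|$ is not negligible, and $v$ is bounded. Hence $\iota_hx\ne0$ in $\mathbb A$, which proves (D).

\medskip\noindent{\it Step 4: return to the original spaces.} The argument of Sect.~3 now applies to $\mathbb A$. It gives $\Psi_i=F_i(g)$, with finitely many $g_j\in\mathbb A$ and with $P(F)=0$ as a formal identity over $\mathbb F$. Choose moderate representatives $g^{(n)}$ of the constituents and $z_n\in\mathbb C^L$ of the coefficients of all the $F_i$. Neither $L$ nor the degrees of the symbols depend on $n$.

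For $z\in\mathbb C^L$, let $F^z$ be the formal polynomials with coefficients $z$, and let $Q(z)$ be the vector of coefficients of $P(F^z)$. Then $Q$ is one fixed polynomial map, $Q(0)=0$, and $Q(z_n)$ is negligible.

Let $s\cdot z$ denote the result of multiplying the coefficients of each $F_i$ by $s^{p_i}$. Homogeneity of $P$ gives $Q(s\cdot z)=s^NQ(z)$. For a large fixed $a$, the point $w_n=\rho_n^a\cdot z_n$ lies in the unit ball for almost all $n$, and $Q(w_n)$ is negligible. The \L ojasiewicz inequality for $Q$ gives exact zeros $w_n'$ with $w_n-w_n'$ negligible. Then $z_n'=\rho_n^{-a}\cdot w_n'$ is an exact zero of $Q$, and $z_n-z_n'$ is negligible.

Define $\Psi_i'^{(n)}=F_i^{z_n'}(g^{(n)})$. Formal identities survive substitution, so $P(\Psi'^{(n)})=0$ exactly. The differences $\Psi_i^{(n)}-\Psi_i'^{(n)}$ are negligible. Hence ${\rm dist}(\Psi^{(n)})\le\rho_n^2$ for almost all $n$, which contradicts (\ref{eq:bad}).

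The last sentence of the theorem follows because $N$ can be split into cluster sizes in only finitely many ways. $\square$

\medskip
The exponent must depend on $N$, even without entanglement. Take the $N$ orbitals $e_1$ and $(e_1+\varepsilon e_i)/\sqrt{1+\varepsilon^2}$, for $2\le i\le N$. Their product has norm of order $\varepsilon^{N-1}$. The smallest singular value of their coordinate matrix is of order $\varepsilon$, and so is their distance to a dependent family. Thus $\theta\le1/(N-1)$ for this product.

\section{Conclusions}

We have classified exclusion between entangled clusters of fermions. It was emphasized in \cite{Sa1} that Pauli's principle cannot be applied to the individual particles of a strongly entangled system. The principle does apply, exactly and exhaustively, to suitable composite constituents. These are states left when some particles are removed from the clusters, and their number is bounded independently of the number of orbitals. Inside one cluster with no prescribed structure, exclusion reduces to the standard linear condition recalled in Sect.~2.

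The classification also explains the approximate cases. A preparation with a small antisymmetrized norm is close to an exactly excluded one, and so it is close to a substitution instance of a formal identity in boundedly many symbols.

Some quantitative questions remain open. The threshold $\nu\le b$ is optimal, but we do not expect the exponent $2^{p-1}$ in Theorems 1 and 2 to be. It would be interesting to know whether $\sigma\le C_p\nu$ always holds, and whether the threshold in the Corollary can be made linear in $N$. Our proof of Theorem 3 gives no numerical value for $C$ or $\theta$, and the best exponent is unknown.

\begin{thebibliography}{99}
\bibitem{Pau} W. Pauli, {\it Z. Physik} 1925 {\bf 31,} 765.
\bibitem{Sa1} P. Sancho, Excluded states in entangled systems: technical and conceptual aspects, arXiv:1806.02631.
\bibitem{Sa2} P. Sancho, Joint effects of entanglement and symmetrization: physical properties and exclusion, arXiv:2007.06982.
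\bibitem{EO} P. Ehrenfest and J. R. Oppenheimer, {\it Phys. Rev.} 1931 {\bf 37,} 333.
\bibitem{Law} C. K. Law, {\it Phys. Rev. A} 2005 {\bf 71,} 034306.
\bibitem{COW} C. Chudzicki, O. Oke, and W. K. Wootters, {\it Phys. Rev. Lett.} 2010 {\bf 104,} 070402.
\bibitem{TBM} M. C. Tichy, P. A. Bouvrie, and K. M{\o}lmer, {\it Phys. Rev. A} 2012 {\bf 86,} 042317.
\bibitem{Las} Z. Lasmar, P. A. Bouvrie, A. S. Sajna, M. C. Tichy, and P. Kurzy\'nski, Assembly of 2N entangled fermions into multipartite composite bosons, arXiv:1902.08157.
\bibitem{AK} M. Altunbulak and A. Klyachko, {\it Commun. Math. Phys.} 2008 {\bf 282,} 287.
\bibitem{Reu} R. Reuvers, Selection rules for pinned and quasipinned occupation numbers with degeneracy, arXiv:2609.22010.
\bibitem{AH} T. Ananyan and M. Hochster, {\it J. Amer. Math. Soc.} 2020 {\bf 33,} 291.
\bibitem{ESS} D. Erman, S. V. Sam, and A. Snowden, {\it Invent. Math.} 2019 {\bf 218,} 413.
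\bibitem{MW} G. Moshkovitz and D. Woodruff, A weak regularity lemma for polynomials, arXiv:2509.21536.
\bibitem{Dra} J. Draisma, {\it J. Amer. Math. Soc.} 2019 {\bf 32,} 691.
\bibitem{AY} A. Amanov and D. Yeliussizov, Tensor slice rank and Cayley's first hyperdeterminant, arXiv:2107.08864.
\bibitem{Erd} R. M. Erdahl, {\it Int. J. Quantum Chem.} 1978 {\bf 13,} 697.
\bibitem{Loj} S. \L ojasiewicz, {\it Studia Math.} 1959 {\bf 18,} 87.
\bibitem{LR} A. H. Lightstone and A. Robinson, {\it Nonarchimedean Fields and Asymptotic Expansions} 1975, North-Holland.
\bibitem{DS} A. De and R. A. Servedio, Efficient deterministic approximate counting for low-degree polynomial threshold functions, {\it Proc. 46th ACM Symposium on Theory of Computing} 2014.
\end{thebibliography}
\end{document}
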